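\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[The inverse problem for WC-groups]{Every torsion abelian group is the Weil-Ch\^atelet group of an elliptic curve}
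\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Not every torsion abelian group is the Brauer group of a field: for instance, the group of order $3$ is not.  We show that Weil-Ch\^atelet groups of elliptic curves obey no restriction of this kind.  Let $E$ be the curve $y^2+y = x^3-x$.  For every torsion abelian group $M$ there is a Hilbertian field $K$ of characteristic $0$ with $\Br(K) = 0$ and $H^1(K,E) \cong M$.  In particular, every torsion abelian group is the Brauer group of a smooth projective curve.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Review of WC-Groups}
\noindent
Except in the discussion of earlier work, all fields have characteristic $0$.  For a field $K$ we write $\ov{K}$ for an algebraic closure and $\g_K$ for $\Gal(\ov{K}/K)$.  An extension $K/k$ is \textbf{regular} if $k$ is algebraically closed in $K$.  In that case $\g_K \ra \g_k$ is surjective, and $K \otimes_k k'$ is a field for every algebraic extension $k'/k$.

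Let $E_{/K}$ be an elliptic curve.  Its \textbf{Weil-Ch\^atelet group}, or \textbf{WC-group}, is the torsion abelian group $H^1(K,E) = H^1(\g_K,E(\ov{K}))$.  It classifies the torsors under $E$, that is, the genus one curves whose Jacobian has been identified with $E$ \cite{LT58}.  Every field extension $L/K$ gives a map $\Res: H^1(K,E) \ra H^1(L,E)$, and $H^1(\cdot,E)$ commutes with unions of chains of fields.  For $m \geq 1$, the Kummer sequence gives a homomorphism
\[ \delta: H^1(K,E) \ra H^2(K,E[m]) \]
with kernel $mH^1(K,E)$.

Let $X_{/K}$ be a smooth, projective, geometrically integral variety, and put $\ov{X} = X_{/\ov{K}}$.  The \textbf{relative Brauer group} $\Br(K(X)/K)$ is the kernel of $\Br(K) \ra \Br(K(X))$.  It is killed by the degree of any closed point of $X$, and the Hochschild-Serre spectral sequence gives a functorial exact sequence
\begin{equation}
\label{PICEQ}
0 \ra \Pic(X) \ra \Pic(\ov{X})^{\g_K} \ra \Br(K(X)/K) \ra 0.
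\end{equation}
For $X = E$, the same spectral sequence gives
\begin{equation}
\label{BREQ}
\Br(E) \cong \Br(K) \oplus H^1(K,E).
\end{equation}
For these facts see \cite[Ch. 5]{CTS21}.

\subsection{Constructing Fields With Prescribed Brauer Group}
\noindent
Given a cohomological invariant of fields, one can ask which groups it takes as values.  For the two most familiar invariants there are real restrictions.  Whaples \cite{Whaples57} showed that if the character group $H^1(K,\Q/\Z)$ has an element of odd prime order $p$, then it contains $\Q_p/\Z_p$.  Brumer and Rosen \cite{BR68} conjectured that the same holds for $\Br(K)$, and Merkurjev proved the following case.

\begin{thm}[Merkurjev \cite{Merkurjev83}]
\label{MERKTHM}
Let $p$ be an odd prime, and let $K$ be a field with $[K(\mu_p):K] \leq 3$.  If $\Br(K)$ has an element of order $p$, then it contains $\Q_p/\Z_p$.
\end{thm}
\noindent
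So no field has Brauer group $\Z/3\Z$.  In the other direction, Fein and Schacher \cite{FS79} studied which divisible torsion groups are Brauer groups of fields, and Merkurjev \cite{Merkurjev85} showed that all of them are.  Ford \cite{Ford81} showed that every finite abelian group is the Brauer group of a commutative ring.

\subsection{Constructing Elliptic Curves With Prescribed WC-Group}
\noindent
We consider the corresponding \textbf{inverse problem for WC-groups}: which groups have the form $H^1(K,E)$ for an elliptic curve $E$ over a field $K$?

The classical fields supply groups of rather special shapes.  Over a finite field the WC-group is trivial, and over $\R$ it has order at most $2$.  Over a $p$-adic field it is dual to $E(K)$ \cite{Tate58}, so it is the sum of a finite group and $[K:\Q_p]$ copies of $\Q_p/\Z_p$.  Over a field of cohomological dimension at most one and characteristic $0$ it is divisible.  Over a number field it has infinitely many elements of each order $n > 1$ \cite{Shafarevich57}.  The general question is the direct counterpart of the one for Brauer groups, although we have not seen it posed in print, and we know of no earlier answer to it.  Our result answers it completely.

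\begin{mainthm}
Let $M$ be a torsion abelian group, and let $E$ be an elliptic curve over a field $k$ of characteristic $0$.  Suppose that $\g_k \ra \Aut(T_pE)$ is surjective for every prime $p$ with $M[p] \neq 0$.  Then there is a regular extension $K/k$ such that $K$ is Hilbertian, $\Br(K) = 0$, and
\[ H^1(K,E) \cong M. \]
\end{mainthm}
\noindent
For the curve $y^2+y = x^3-x$ over $\Q$, the $p$-adic representation is surjective for every $p$ \cite[$\S$ 5.5]{Serre72}.  Together with (\ref{BREQ}), this gives:

\begin{cor}
\label{MAINCOR}
Let $E_{/\Q}$ be the elliptic curve $y^2+y = x^3-x$.  For an abelian group $M$, the following are equivalent: \\
(i) $M$ is torsion. \\
(ii) There is a field $K \supset \Q$ with $H^1(K,E) \cong M$. \\
(iii) There is a field $K \supset \Q$ with $\Br(E_{/K}) \cong M$.
\end{cor}

\begin{remark}
By work of Jones \cite{Jones10}, almost all elliptic curves over $\Q$, ordered by height, could be used in Corollary \ref{MAINCOR}.  By Serre's open image theorem \cite{Serre72}, any elliptic curve without complex multiplication over a number field satisfies the hypothesis of the Main Theorem at all but finitely many primes.
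\end{remark}

\begin{remark}
Some hypothesis on the Galois action is needed.  If $E[p^2] \subset E(K)$, then by Kummer theory multiplication by $p$ maps $H^1(K,E[p^2])$ onto $H^1(K,E[p])$.  Every element of order $p$ in $H^1(K,E)$ is then divisible by $p$, so $\Z/p\Z$ is not a direct summand of $H^1(K,E)$.
\end{remark}

\begin{remark}
The fields we construct have infinite transcendence degree.  We do not determine which WC-groups occur over algebraic extensions of $\Q$, and we prove nothing about the conjecture of Brumer and Rosen.
\end{remark}

\begin{remark}
We obtain $K$ as a tower of function fields.  This method is familiar from Merkurjev's work \cite{Merkurjev85,Merkurjev91}, and Clark \cite{Clark09} used towers of elliptic function fields to prescribe Mordell-Weil groups.  With such a tower it is easy to kill the unwanted torsors.  The difficulty is that each step creates new torsors, which might make the old ones more divisible than they are in $M$.  Theorem \ref{MERKTHM} shows that for Brauer groups this cannot be prevented.  The main new ingredient here is Theorem \ref{PARTTHREE}, which prevents it for WC-groups.
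\end{remark}

\section{Extending Homomorphisms of Torsion Groups}
\noindent
At each stage of the tower we will have a homomorphism from a WC-group to $M$, and we will need to extend it to the next stage.  This is the point at which divisibility matters: the identity map of $\Z/p\Z$ does not extend to a map $\Z/p^2\Z \ra \Z/p\Z$.  For odd $p$ we will control divisibility by all powers of $p$ at once.  For $p = 2$ we will have two ways of controlling divisibility, each of which misses one power of $2$.  The following definitions keep track of this.

A \textbf{type} is a pair $\tau = (p,s)$ in which either $p$ is an odd prime and $s = 1+p$, or $p = 2$ and $s \in \{3,5\}$.  Its set of \textbf{exponents} is
\[ \NN_{\tau} = \{ v_p(s^d-1) \mid d = 1,p,p^2,\ldots \}. \]
If $p$ is odd, then $\NN_{\tau}$ consists of all positive integers.  Moreover
\[ \NN_{(2,5)} = \{2,3,4,\ldots\}, \qquad \NN_{(2,3)} = \{1,3,4,\ldots\}. \]
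In every case an exponent $n$ comes from exactly one $d$.  An abelian group $M$ is \textbf{of type} $\tau$ if it is $p$-primary and, in addition, $M[2] \subset 2M$ when $\tau = (2,5)$ and $2M = 0$ when $\tau = (2,3)$.

\begin{lemma}
\label{DECOMPLEMMA}
Every torsion abelian group $M$ is a direct sum $\bigoplus_{\tau} M_{\tau}$ in which $M_{\tau}$ is of type $\tau$.
\end{lemma}
\begin{proof}
We may assume that $M$ is $2$-primary.  Choose a subgroup $M''$ such that $M[2] = (M[2] \cap 2M) \oplus M''$.  Then $M''$ injects into the vector space $M/2M$, so there is a retraction $M \ra M''$.  Let $M'$ be its kernel.  We have $M = M' \oplus M''$ and $2M = 2M'$.  It follows that $M'[2] = M[2] \cap 2M \subset 2M'$.
\end{proof}

\begin{lemma}
\label{EXTLEMMA}
Let $\tau = (p,s)$ be a type, and let $A \subset H$ be $p$-primary abelian groups.  Suppose that $H/A$ is a direct sum of cyclic groups and that $A \cap p^nH = p^nA$ for all $n \in \NN_{\tau}$.  Then every homomorphism $\rho$ from $A$ to a group $M$ of type $\tau$ extends to $H$.
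\end{lemma}
\begin{proof}
Lift a generator of each cyclic summand of $H/A$ to $H$.  Let $h$ be one of these lifts, let $p^n > 1$ be its order in $H/A$, and put $a = p^nh \in A$.  It is enough to show that $\rho(a) \in p^nM$, for then we may send $h$ to any $m \in M$ with $p^nm = \rho(a)$.

If $n \in \NN_{\tau}$, then $a \in p^nA$ and we are done.  Two cases remain.  If $\tau = (2,3)$ and $n = 2$, then $a \in A \cap 2H = 2A$, so $\rho(a) = 0$.  If $\tau = (2,5)$ and $n = 1$, then $2a \in A \cap 4H = 4A$, say $2a = 4b$ with $b \in A$.  Then $\rho(a) - 2\rho(b) \in M[2] \subset 2M$.
\end{proof}

\section{The Proof of the Main Theorem: Outline}

\subsection{Admissible Fields}
\noindent
Fix a type $\tau = (p,s)$ and an elliptic curve $E_{/k}$ for which $\g_k \ra \Aut(T_pE)$ is surjective.  In particular $\End(E_{/\ov{k}}) = \Z$.  This notation is in force in the rest of the paper, except in $\S$ 3.3, where $\tau$ varies.

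Although we assume that the Galois image is large, our computations will take place over auxiliary fields where it is small.  Let $U \cong \Z_p$ be the closed subgroup of $\GL_2(\Z_p)$ generated by the scalar $s$.  We define a closed subgroup $\Gamma \supset U$ and an element $z \in \Gamma$.
\\ \\
$\bullet$ If $p$ is odd, $\Gamma$ is the product of $U$ with the group of the eight signed permutation matrices, and $z = -1$. \\
$\bullet$ If $p = 2$, identify $\Z_2^2$ with $\mathcal{O} = \Z_2[\omega]$, where $\omega$ is a primitive cube root of unity.  As $\mathcal{O}$ is unramified over $\Z_2$, there is $u \in \mathcal{O}^{\times}$ with $u\ov{u} = s$.  Let $z$ be multiplication by $\omega$, and let $w$ be the map $x \mapsto u\ov{x}$.  Then $w^2 = s$ and $wzw^{-1} = z^{-1}$.  We let $\Gamma$ be the closed subgroup generated by $z$ and $w$, so that $\Gamma \cong \Z/3\Z \rtimes \Z_2$ and $[\Gamma:U] = 6$.
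\\ \\
In both cases the following hold:
\\ \\
(G1) The Sylow $p$-subgroups of $\Gamma$ are isomorphic to $\Z_p$, and $[\Gamma:U]/2$ is an integer prime to $p$. \\
(G2) The $\Z_p$-span of $\Gamma$ is the full matrix ring $M_2(\Z_p)$. \\
(G3) The subgroup $\langle z \rangle$ is normal of order prime to $p$, and $z-1 \in \GL_2(\Z_p)$.
\\ \\
For $p = 2$, (G2) is the equality $\End_{\Z_2}(\mathcal{O}) = \mathcal{O} \oplus \mathcal{O}w$, which holds because $\mathcal{O}/\Z_2$ is unramified.

Let $F/k$ be a field extension such that, in some basis of $T_pE$, the image of $\g_F$ is $\Gamma$.  For $n \in \NN_{\tau}$, let $d$ be the power of $p$ with $v_p(s^d-1) = n$, and let $F_n$ be the fixed field of the preimage of $U^d$ in $\g_F$.  Then $F_n/F$ is finite Galois with group $\Gamma/U^d$, and
\begin{equation}
\label{TORSEQ}
E(F_n)[p^{\infty}] = E[p^n].
\end{equation}
By the Weil pairing, $\mu_{p^n} \subset F_n$.  We call $F$ \textbf{admissible} (of type $\tau$) if, in addition, $z$ acts trivially on $E(F_n) \otimes \Q_p/\Z_p$ for every $n \in \NN_{\tau}$.  This does not depend on the basis: $U$ consists of scalars, and $\langle z \rangle$ is either $\{\pm 1\}$ or the only subgroup of order $3$.

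A \textbf{special variety} over a field $F \supset k$ is either a torsor under $E_{/F}$ or a Severi-Brauer variety.  Thus $\PP^1$ is special.  We define $c(X) \in H^1(F,E)$ to be the class of $X$ in the first case and $0$ in the second.

\subsection{The Three Ingredients}
\noindent
The first ingredient is a supply of admissible fields.

\begin{thm}
\label{PARTONE}
a) There is an admissible algebraic extension $k_{\tau}/k$. \\
b) If $F$ is admissible and $X_{/F}$ is special, then $F(X)$ is admissible. \\
c) The union of a chain of admissible fields, in which all inclusions are regular, is admissible.
\end{thm}
\noindent
The second describes the classes that are killed, and those that are created, when we pass to the function field of a special variety.

\begin{thm}
\label{PARTTWO}
Let $F$ be admissible and $X_{/F}$ special, and consider
\[ \Res: H^1(F,E) \ra H^1(F(X),E). \]
a) The kernel of $\Res$ is generated by $c(X)$. \\
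b) The $p$-primary part of the cokernel of $\Res$ is a direct sum of cyclic groups. \\
c) For $n \in \NN_{\tau}$ there is a class $\eta \in H^1(k(t),E)[p^n]$, independent of $s$ and $F$, with the following property.  There is a homomorphism $r: H^1(F(t),E) \ra \Z/p^n\Z$ which vanishes on the image of $H^1(F,E)$ and sends the image of $\eta$ to $1$.
\end{thm}
\noindent
The third says that a class becomes divisible only for the obvious reason.

\begin{thm}
\label{PARTTHREE}
Let $F$ be admissible, $X_{/F}$ special and $n \in \NN_{\tau}$.  If $a \in H^1(F,E)$ and $\Res a \in p^nH^1(F(X),E)$, then
\[ a \in p^nH^1(F,E) + \Z\, c(X). \]
\end{thm}
\noindent
These theorems are proved in $\S$ \ref{SECONE}, $\S$ \ref{SECTWO} and $\S$ \ref{SECTHREE}.

\subsection{Building the Tower}
\noindent
Granting the three theorems, we prove the Main Theorem.  Write $M = \bigoplus_{\tau} M_{\tau}$ as in Lemma \ref{DECOMPLEMMA}.  From now on $\tau$ runs over the types with $M_{\tau} \neq 0$.  For each of them, choose a field $k_{\tau}$ as in Theorem \ref{PARTONE}a).  For a regular extension $K/k$, put $K_{\tau} = K \otimes_k k_{\tau}$.

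A \textbf{marked field} is a regular extension $K/k$ for which each $K_{\tau}$ is admissible of type $\tau$, together with homomorphisms $\rho_{\tau}: H^1(K_{\tau},E) \ra M_{\tau}$.  These combine to give
\[ \rho: H^1(K,E) \ra M, \qquad a \mapsto \sum_{\tau} \rho_{\tau}(\Res a). \]
The sum is finite because $a$ has finite order.  An \textbf{extension} of marked fields is a regular extension $K'/K$ such that $\rho'_{\tau} \circ \Res = \rho_{\tau}$ for all $\tau$.  By Theorem \ref{PARTONE}c), the union of a chain of extensions of marked fields is a marked field which extends each member of the chain.
\\ \\
Step 1: Let $K$ be marked, and let $X_{/K}$ be special with $\rho(c(X)) = 0$.  We show that the marking extends to $K(X)$.

Fix $\tau = (p,s)$ and put $F = K_{\tau}$.  Then $K(X)_{\tau} = F(X)$ is admissible by Theorem \ref{PARTONE}b).  Let $H = H^1(F(X),E)[p^{\infty}]$, and let $A \subset H$ be the image of $H^1(F,E)[p^{\infty}]$.  Since $\rho_{\tau}(c(X_{/F})) = 0$, Theorem \ref{PARTTWO}a) shows that $\rho_{\tau}$ induces a homomorphism $A \ra M_{\tau}$.  By Theorem \ref{PARTTWO}b), $H/A$ is a direct sum of cyclic groups.  Taking $p$-primary components in Theorem \ref{PARTTHREE}, we get $A \cap p^nH = p^nA$ for $n \in \NN_{\tau}$.  So Lemma \ref{EXTLEMMA} extends $\rho_{\tau}$ to $H$.  We define it to be zero on the other primary components.
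\\ \\
Step 2: Let $K$ be marked, and let $m \in M$ be a nonzero element of $p$-power order.  We show that the marking extends to $K(t)$ in such a way that $m$ lies in the image of $\rho$.

Write $m = \sum m_{\tau}$, and choose $n \geq 3$ with $p^nm = 0$.  Then $n \in \NN_{\tau}$ for each type $\tau = (p,s)$.  Take any extension $(\rho'_{\tau})$ of the marking, as provided by Step 1 with $X = \PP^1$.  Let $\eta$ be the class of Theorem \ref{PARTTWO}c).  For each $\tau = (p,s)$, let $r_{\tau}$ be the corresponding homomorphism for $F = K_{\tau}$, and replace $\rho'_{\tau}$ by
\[ a \mapsto \rho'_{\tau}(a) + r_{\tau}(a)\left(m_{\tau} - \rho'_{\tau}(\eta)\right). \]
This makes sense because $p^n$ kills $m_{\tau} - \rho'_{\tau}(\eta)$.  The new map still extends $\rho_{\tau}$, and it sends $\eta$ to $m_{\tau}$.  The maps attached to the other primes kill $\eta$.  Hence $\rho(\eta) = m$.
\\ \\
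Step 3: We define marked fields $K^{(0)} \subset K^{(1)} \subset \ldots$, starting from $K^{(0)} = k$ with all $\rho_{\tau} = 0$.  Given $K^{(i)}$, well-order the following three sets: the nonzero elements of $M$ of prime power order, the kernel of $\rho$ on $H^1(K^{(i)},E)$, and $\Br(K^{(i)})$.  Treat their elements in turn, taking unions at limit ordinals.  For an element of $M$, apply Step 2.  For a class in the kernel of $\rho$, apply Step 1 to the base change of the corresponding torsor.  For a Brauer class, apply Step 1 to the base change of a corresponding Severi-Brauer variety.  Finally, apply Step 1 to $\PP^1$, and call the result $K^{(i+1)}$.

Put $K = \bigcup_i K^{(i)}$.  Then $\rho: H^1(K,E) \ra M$ is surjective.  An element of its kernel comes from the kernel of $\rho$ over some $K^{(i)}$.  Since a torsor has a point over its own function field, this element becomes zero over $K^{(i+1)}$.  So $\rho$ is an isomorphism.  In the same way, $\Br(K) = 0$.
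\\ \\
Step 4: It remains to see that $K$ is Hilbertian.  Finitely many irreducible polynomials $f_j \in K(T)[Y]$ are defined over some $K^{(i)}$ with $i \geq 1$, and they are irreducible there.  The field $K^{(i)}$ is a rational function field over a subfield, so it is Hilbertian \cite{FJ}.  Thus there are infinitely many $x \in K^{(i)}$ for which all the $f_j(x,Y)$ are defined and irreducible over $K^{(i)}$.  They stay irreducible over $K$, because $K/K^{(i)}$ is regular.  This proves the Main Theorem.

\section{The Proof of Theorem \ref{PARTONE}}
\label{SECONE}

\subsection{An Admissible Algebraic Extension}
\noindent
By compactness and Zorn's Lemma, there is a closed subgroup $\g \subset \g_k$ which is minimal among those with image $\Gamma$ in $\Aut(T_pE) \cong \GL_2(\Z_p)$.  Let $\n$ be the kernel of $\g \ra \Gamma$.
\\ \\
Step 1: We show that the order of $\n$ is prime to $p$.  By minimality, $\n$ lies in every maximal open subgroup of $\g$.  The Frattini subgroup of a profinite group is pronilpotent \cite[$\S$ 2.8]{RZ}, so $\n$ is pronilpotent.  Suppose that $p$ divides its order.  Then there is an open subgroup $\n' \subset \n$, normal in $\g$, such that $\n/\n'$ is a nontrivial abelian $p$-group.  By (G1) we have $H^2(\Gamma,\n/\n') = 0$, so $\g/\n' \ra \Gamma$ has a continuous homomorphic section.  The preimage in $\g$ of the image of this section is a proper closed subgroup which maps onto $\Gamma$.  This contradicts minimality.
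\\ \\
Step 2: Let $F = k_{\tau}$ be the fixed field of $\g$.  Let $n \in \NN_{\tau}$, with corresponding $d$.  The group $\g_{F_n}$ is an extension of $U^d \cong \Z_p$ by $\n$, and $\n$ acts trivially on $E[p^{\infty}]$.  By Step 1,
\[ H^1(F_n,E[p^{\infty}]) = H^1(U^d,E[p^{\infty}]) \cong E[p^{\infty}]/(s^d-1)E[p^{\infty}] = 0. \]
The Kummer map embeds $E(F_n) \otimes \Q_p/\Z_p$ in this group.  So $F$ is admissible, which proves part a).

\subsection{Preserving Admissibility}
\noindent
Let $X_{/F}$ be special, and let $L/F$ be algebraic.  A rational map from a smooth variety to $E$ is a morphism, so $E(L(X))$ is the group of $L$-morphisms $X_{/L} \ra E$.  If $X$ is a Severi-Brauer variety, all such morphisms are constant, and we put $\Lambda = 0$.  If $X$ is a torsor, each such morphism $f$ satisfies $f(x+P) = f(x) + \varphi(P)$ for a unique $\varphi \in \End(E) = \Z$, and we put $\Lambda = \Z$.  In both cases we obtain an exact sequence of $\g_F$-modules
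\begin{equation}
\label{MOREQ}
0 \ra E(\ov{F}) \ra E(\ov{F}(X)) \ra \Lambda \ra 0,
\end{equation}
with trivial action on $\Lambda$.

Let $G = \Gamma/U^d$.  By (G3), every $\Z_{(p)}[G]$-module $Y$ is the direct sum of its submodule of $z$-invariants and the submodule
\[ Y^- = (z-1)Y, \]
and the functor $Y \mapsto Y^-$ is exact.

Now suppose that $F$ is admissible.  The extension $F(X)/F$ is regular, so the image of $\g_{F(X)}$ is again $\Gamma$, and $F(X)_n = F_n(X)$.  By (\ref{MOREQ}), the group $E(F_n(X))/E(F_n)$ is a submodule $\Lambda'$ of $\Lambda$.  So there is an exact sequence
\[ E(F_n) \otimes \Q_p/\Z_p \ra E(F_n(X)) \otimes \Q_p/\Z_p \ra \Lambda' \otimes \Q_p/\Z_p. \]
The functor $Y \mapsto Y^-$ kills the two outer terms, hence also the middle one.  This proves part b).

In part c) the union is regular over each member of the chain, so its Galois image is $\Gamma$.  The formation of $E(F_n) \otimes \Q_p/\Z_p$ commutes with the union, and the result follows.

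\section{The Proof of Theorem \ref{PARTTWO}}
\label{SECTWO}

\subsection{The Kernel}
\noindent
Take the cohomology of (\ref{MOREQ}).  If $X$ is a torsor and $x_0 \in X(\ov{F})$, then $x \mapsto x - x_0$ lifts $1 \in \Lambda$.  So the connecting map sends $1$ to the class of the cocycle $\sigma \mapsto x_0 - \sigma x_0$, which is $-c(X)$.  Since $H^1(F,\Lambda) = 0$, we find for every special $X$ that
\[ H^1(\g_F,E(\ov{F}(X))) = H^1(F,E)/\Z\, c(X). \]
The inflation-restriction sequence for $\ov{F}(X)/F(X)$ thus reads
\begin{equation}
\label{INFRESEQ}
0 \ra H^1(F,E)/\Z\, c(X) \ra H^1(F(X),E) \ra H^1(\ov{F}(X),E).
\end{equation}
This proves part a).

\subsection{The Cokernel}
\noindent
Let $W = \Hom(\Z_p(1),E[p^{\infty}])$.  The cyclotomic character is the determinant of the action on $T_pE$.  So a Galois element acting on $T_pE$ as a scalar $\lambda$ acts on $W$ as $\lambda^{-1}$.  Kummer theory and the divisor map give
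\[ \partial: H^1(\ov{F}(X),E[p^{\infty}]) = \ov{F}(X)^{\times} \otimes W \ra \Div(\ov{X}) \otimes W. \]
The kernel of $\partial$ is the group of unramified classes, which by purity of the branch locus is $\Hom(\pi_1(\ov{X}),E[p^{\infty}])$.  This group is $0$ if $X$ is a Severi-Brauer variety and $\Hom(T_pE,E[p^{\infty}])$ if $X$ is a torsor.

Let $S$ be the kernel of $H^1(\ov{F}(X),E[p^{\infty}]) \ra H^1(\ov{F}(X),E)$.  By the Kummer sequence and (\ref{MOREQ}), $S$ is the image of $\Lambda \otimes \Q_p/\Z_p$.  In the torsor case, the image of $1 \otimes p^{-j}$ is the class of the covering $[p^j]: E \ra E \cong \ov{X}$.  So $S$ is the subgroup of scalars in
\[ \Hom(T_pE,E[p^{\infty}]) \cong M_2(\Z_p) \otimes \Q_p/\Z_p. \]
By (G2), the scalars are exactly the $\g_F$-invariants.  In both cases, then,
\begin{equation}
\label{SEQ}
S = (\Ker \partial)^{\g_F}.
\end{equation}

Let $a \in H^1(F(X),E)[p^{\infty}]$.  Lift it to $\xi \in H^1(F(X),E[p^{\infty}])$, and let $\ov{\xi}$ be the restriction of $\xi$ to $\ov{F}(X)$.  The class $\ov{\xi}$ is $\g_F$-invariant, and $a$ determines it modulo $S$.  So $a \mapsto \partial \ov{\xi}$ is a well defined homomorphism
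\begin{equation}
\label{RESIDUEEQ}
H^1(F(X),E)[p^{\infty}] \ra (\Div(\ov{X}) \otimes W)^{\g_F}.
\end{equation}
By (\ref{SEQ}), $a$ is in its kernel if and only if $\ov{\xi} \in S$.  By (\ref{INFRESEQ}), this holds if and only if $a$ comes from $H^1(F,E)$.

Hence the $p$-primary part of the cokernel of $\Res$ embeds in
\[ (\Div(\ov{X}) \otimes W)^{\g_F} \cong \bigoplus_D W^{\g_D}. \]
Here $D$ runs over representatives of the Galois orbits of prime divisors of $\ov{X}$, and $\g_D$ is the stabilizer of $D$.  Each $\g_D$ is open in $\g_F$, so its image in $\Gamma$ contains $s^j$ for some $j \geq 1$.  Thus $W^{\g_D}$ is killed by $s^j-1$, and so it is finite.  By Kulikov's theorem \cite[Thm. 18.1]{Fuchs}, a subgroup of a direct sum of cyclic groups is a direct sum of cyclic groups.  This proves part b).

\subsection{A Class With Prescribed Residue}
\noindent
Let $l = k(E[p^n])$, and write $l = k(\theta)$.  Choose an injective homomorphism $v: \mu_{p^n} \ra E[p^n]$.  It is defined over $l$, and we may view it as an element of $W$ of order $p^n$.  Let $(t-\theta) \in H^1(l(t),\mu_{p^n})$ be the Kummer class, put
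\[ \xi = \Cor_{l(t)/k(t)} v_*(t-\theta) \in H^1(k(t),E[p^n]), \]
and let $\eta$ be the image of $\xi$ in $H^1(k(t),E)$.  The restriction of $\xi$ to $\ov{F}(t)$ is
\[ \sum_{\sigma \in \Gal(l/k)} (t-\sigma\theta) \otimes \sigma v. \]

Take $X = \PP^1$ in (\ref{RESIDUEEQ}), and extract the coefficient of the point $t = \theta$.  This gives a homomorphism
\[ H^1(F(t),E)[p^{\infty}] \ra W^{\g_{F(\theta)}} \]
which vanishes on the classes coming from $F$.  It sends $\eta$ to $v$, because the elements $\sigma\theta$ are distinct.  By (\ref{TORSEQ}) we have $F(\theta) \subset F_n$, so
\[ W^{\g_{F(\theta)}} \subset W^{\g_{F_n}} = W[p^n] \cong (\Z/p^n\Z)^2. \]
Compose with a homomorphism $W[p^n] \ra \Z/p^n\Z$ sending $v$ to $1$, and extend by zero on the other primary components.  This is the map $r$ of part c).

\section{The Proof of Theorem \ref{PARTTHREE}}
\label{SECTHREE}
\noindent
Let $F$ be admissible and $n \in \NN_{\tau}$, with corresponding $d$.  Throughout this section we write
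\[ N = E[p^n], \qquad L = F_n, \qquad G = \Gal(L/F) = \Gamma/U^d. \]
The obstruction to dividing a class by $p^n$ lies in $H^2(F,N)$.  We will show that this group is detected by $\Br(L)$, and then study the Brauer classes over $L$ which are split by $X$.

\subsection{Passing to the Brauer Group}
\noindent
The next proof uses two classical devices.  The first is the averaging argument of Higman's criterion.  The second is a two-term resolution familiar from Noether's problem for cyclic groups; compare \cite{Lenstra74,Saltman82}.

\begin{lemma}
\label{INJLEMMA}
The restriction map $H^2(F,N) \ra H^2(L,N)$ is injective.
\end{lemma}
\begin{proof}
Let $F' \subset L$ be the fixed field of $U/U^d$.  Then $\g_{F'}$ acts on $T_pE$ through a surjective character $\psi: \g_{F'} \ra U$, and its cyclotomic character is $\psi^2$.
\\ \\
Step 1: We show that restriction from $F$ to $F'$ is injective.  By (G1), there is $\phi \in M_2(\Z_p)$ with trace $2/[\Gamma:U]$.  The matrix $\sum_{\gamma \in \Gamma/U} \gamma \phi \gamma^{-1}$ commutes with $\Gamma$, so by (G2) it is a scalar.  Its trace is $2$, so it is the identity.  Since $\g_{F'}$ acts by scalars, $\phi$ is a $\g_{F'}$-endomorphism of $N$.  By the projection formula, $\Cor_{F'/F} \circ\, \phi_* \circ \Res$ is the identity on $H^2(F,N)$.
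\\ \\
Step 2: We show that restriction from $F'$ to $L$ is injective.  As a $\g_{F'}$-module, $N$ is the sum of two copies of
\[ N_0 = (\Z/p^n\Z)(\psi) \cong (\Z/p^n\Z)(\psi^{-1}) \otimes \mu_{p^n}. \]
The group $\Gal(L/F') = U/U^d$ is cyclic of order $d$.  Let $\sigma$ be the generator given by $s^{-1}$, and let $R = \Z[\sigma]/(\sigma^d-1)$ be the group ring.  There is an exact sequence
\[ 0 \ra R \xrightarrow{\sigma-s} R \ra \Z/(s^d-1)\Z \ra 0, \]
in which $\sigma$ acts on the last term as multiplication by $s$.  Tensoring with the divisible group $\ov{F}^{\times}$ gives an exact sequence of $\g_{F'}$-modules
\[ 0 \ra D \ra R \otimes \ov{F}^{\times} \ra R \otimes \ov{F}^{\times} \ra 0, \]
where $D = \Z/(s^d-1)\Z \otimes \mu_{s^d-1}$.  Since $v_p(s^d-1) = n$, the $p$-primary part of $D$ is $N_0$.

By Shapiro's Lemma and Hilbert 90, $H^1(F',R \otimes \ov{F}^{\times}) = 0$.  So $H^2(F',D)$ injects into $H^2(F',R \otimes \ov{F}^{\times})$.  This group in turn injects into $H^2(L,R \otimes \ov{F}^{\times})$, because the Shapiro isomorphism factors through restriction.  It follows that $H^2(F',D) \ra H^2(L,D)$ is injective.  The same then holds for the direct summand $N_0$, and hence for $N$.
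\end{proof}

\subsection{The Relative Brauer Group}
\noindent
Let $X_{/F}$ be special, and put
\[ B = \Br(L(X)/L)[p^{\infty}]. \]
This is a $G$-module of finite exponent.  If $X$ is a torsor, then $\Pic^0(\ov{X}) = E(\ov{F})$, and (\ref{PICEQ}) gives a homomorphism $E(L) \ra \Br(L(X)/L)$.  This map was studied by Lichtenbaum \cite{Lichtenbaum68} and by Ciperiani and Krashen \cite{CK12}.  We have no control over the size of its image, but admissibility lets us bound $B^- = (z-1)B$.

\begin{lemma}
\label{BRLEMMA}
Let $p^e$ be the order of $\delta(c(X)) \in H^2(F,N)$.  Then the $G$-module $B^-$ is isomorphic to $N/p^bN$ for some $b$ with $0 \leq b \leq e$.
\end{lemma}
\begin{proof}
By (\ref{PICEQ}), $B^-$ is a quotient of $Y = (\Pic(\ov{X})^{\g_L} \otimes \Z_{(p)})^-$.  If $X$ is a Severi-Brauer variety, then $\g_F$ acts trivially on $\Pic(\ov{X})$, so $Y = 0$ and we may take $b = 0$.  Suppose from now on that $X$ is a torsor.
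\\ \\
Step 1: We show that $N \subset E(L)$ surjects onto $B^-$.  The degree map is Galois invariant, so $Y = (E(L) \otimes \Z_{(p)})^-$.  By (\ref{TORSEQ}) and (G3), the torsion subgroup of $Y$ is $N$.  Admissibility says that $Y \otimes \Q_p/\Z_p = 0$, so the torsionfree group $Y/N$ is $p$-divisible.  Thus $Y = N + p^jY$ for every $j$.  As $B$ has finite exponent, the assertion follows.

By (G2), the only $G$-submodules of $N$ are the $p^bN$ with $0 \leq b \leq n$.  So the kernel of $N \ra B^-$ has this form, and it remains to show that it contains $p^eN$.  By (\ref{PICEQ}), we must show that every element of $p^eN \subset \Pic^0(\ov{X})$ is the class of a line bundle on $X_{/L}$.
\\ \\
Step 2: Since $\delta(p^ec(X)) = 0$, there is a torsor $X'$ with $p^ec(X) = p^nc(X')$.  Let $X''$ be a torsor having this common class.  Then there are $F$-morphisms
\[ f: X \ra X'', \qquad g: X' \ra X'' \]
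which are equivariant for $[p^e]$ and $[p^n]$ respectively.  The morphism $g$ is a torsor under $N$.

Every character $N \ra \mu_{p^n}$ is defined over $L$.  Pushing out $g$ along such a character gives a $\mu_{p^n}$-torsor, and hence a line bundle, on $X''_{/L}$.  Geometrically $g$ is the covering $[p^n]: E \ra E$, so the classes of these line bundles make up all of $\Pic^0(\ov{X''})[p^n] = N$.  Finally, $f^*$ acts on $\Pic^0 = E$ as multiplication by $p^e$.  Pulling back by $f$ therefore produces line bundles on $X_{/L}$ in all the classes of $p^eN$.
\end{proof}

\subsection{Proof of Theorem \ref{PARTTHREE}}
\noindent
Let
\[ \KK = \Ker\left( H^2(F,N) \ra H^2(F(X),N) \right). \]
The group $\g_L$ acts trivially on $N$ and on $\mu_{p^n}$.  So cup product and the Weil pairing give a $G$-equivariant isomorphism
\[ H^2(L,N) \cong \Hom(N,\Br(L)[p^n]). \]
Under this isomorphism, the restriction of a class in $\KK$ becomes a $G$-equivariant homomorphism with values in $B$.  Its values lie in $B^-$, because $N = (z-1)N$.  By Lemmas \ref{INJLEMMA} and \ref{BRLEMMA} we obtain an injection
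\[ \KK \hookrightarrow \Hom_G(N,B^-) \cong \Hom_G(N,N/p^bN). \]
By (G2) the group on the right consists of scalars, so it has order $p^b \leq p^e$.

On the other hand, $c(X)$ becomes zero over $F(X)$.  So $\KK$ contains $\delta(c(X))$, which has order $p^e$.  We conclude that $\KK$ is generated by $\delta(c(X))$.

Now let $a \in H^1(F,E)$ become divisible by $p^n$ over $F(X)$.  Then $\delta(a) \in \KK$, so $\delta(a - jc(X)) = 0$ for some $j \in \Z$.  Hence $a - jc(X) \in p^nH^1(F,E)$, as was to be shown.

\begin{thebibliography}{99}

\bibitem{BR68} A. Brumer and M. Rosen, \emph{On the size of the Brauer group}. Proc. Amer. Math. Soc. 19 (1968), 707--711.

\bibitem{CK12} M. Ciperiani and D. Krashen, \emph{Relative Brauer groups of genus 1 curves}. Israel J. Math. 192 (2012), 921--949.

\bibitem{Clark09} P.L. Clark, \emph{Elliptic Dedekind domains revisited}. Enseign. Math. 55 (2009), 213--225.

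\bibitem{CTS21} J.-L. Colliot-Th\'el\`ene and A.N. Skorobogatov, \emph{The Brauer-Grothendieck group}. Springer, 2021.

\bibitem{FS79} B. Fein and M. Schacher, \emph{Divisible groups that are Brauer groups}. Comm. Algebra 7 (1979), 989--994.

\bibitem{Ford81} T.J. Ford, \emph{Every finite abelian group is the Brauer group of a ring}. Proc. Amer. Math. Soc. 82 (1981), 315--321.

\bibitem{FJ} M.D. Fried and M. Jarden, \emph{Field arithmetic}. Fourth edition, Springer, 2023.

\bibitem{Fuchs} L. Fuchs, \emph{Infinite abelian groups, Vol. I}. Academic Press, 1970.

\bibitem{Jones10} N. Jones, \emph{Almost all elliptic curves are Serre curves}. Trans. Amer. Math. Soc. 362 (2010), 1547--1570.

\bibitem{LT58} S. Lang and J. Tate, \emph{Principal homogeneous spaces over abelian varieties}. Amer. J. Math. 80 (1958), 659--684.

\bibitem{Lenstra74} H.W. Lenstra, Jr., \emph{Rational functions invariant under a finite abelian group}. Invent. Math. 25 (1974), 299--325.

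\bibitem{Lichtenbaum68} S. Lichtenbaum, \emph{The period-index problem for elliptic curves}. Amer. J. Math. 90 (1968), 1209--1223.

\bibitem{Merkurjev83} A.S. Merkurjev, \emph{Brauer groups of fields}. Comm. Algebra 11 (1983), 2611--2624.

\bibitem{Merkurjev85} A.S. Merkurjev, \emph{On the structure of the Brauer group of fields}. Izv. Akad. Nauk SSSR Ser. Mat. 49 (1985), 828--846.

\bibitem{Merkurjev91} A.S. Merkurjev, \emph{Simple algebras and quadratic forms}. Izv. Akad. Nauk SSSR Ser. Mat. 55 (1991), 218--224.

\bibitem{RZ} L. Ribes and P. Zalesskii, \emph{Profinite groups}. Second edition, Springer, 2010.

\bibitem{Saltman82} D.J. Saltman, \emph{Generic Galois extensions and problems in field theory}. Adv. Math. 43 (1982), 250--283.

\bibitem{Serre72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}. Invent. Math. 15 (1972), 259--331.

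\bibitem{Shafarevich57} I.R. Shafarevich, \emph{Exponents of elliptic curves}. Dokl. Akad. Nauk SSSR 114 (1957), 714--716.

\bibitem{Tate58} J. Tate, \emph{WC-groups over $p$-adic fields}. S\'eminaire Bourbaki, 1957/58, Exp. 156.

\bibitem{Whaples57} G. Whaples, \emph{Algebraic extensions of arbitrary fields}. Duke Math. J. 24 (1957), 201--204.

\end{thebibliography}

\end{document}
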